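\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\newcommand{\g}{\mathfrak{g}}\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}\newcommand{\NN}{\mathcal{N}}
\newcommand{\ER}{\exists\R}\newcommand{\ol}{\overline}
\newcommand{\E}{{\textstyle\bigwedge}}\newcommand{\op}{\oplus}
\newcommand{\w}{\omega}\newcommand{\al}{\alpha}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{pro}[1]{\par\bigbreak\noindent{\bf#1\enspace}\slshape}{\par\medskip}
\newcommand{\pr}{\noindent{\sl Proof.\quad}}
\newcommand{\eop}{\quad$\square$\par\medbreak}

\begin{document}\parskip2pt\parindent15pt

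\centerline{\LARGE\bf The existence problem for complex structures}
\vspace{5pt}
\centerline{\LARGE\bf on nilpotent Lie algebras}
\vspace{25pt}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We prove that deciding whether a nilpotent Lie algebra
admits a complex structure is polynomial-time equivalent to deciding whether a
system of polynomial equations has a real solution. We also show that every
semialgebraic set is the locus of algebras with a complex structure in some
affine family.\vspace{5pt}

\noindent AMS: 17B30, 53C15, 14P10, 68Q17.

\subsection*{Introduction}

Let $G$ be a simply-connected nilpotent Lie group of even dimension, with Lie
algebra $\g$. A left-invariant complex structure on $G$ is given by an
endomorphism $J$ of $\g$ for which
\begin{equation}\label{Nij}
J^2=-1,\qquad [JX,JY]=[X,Y]+J[JX,Y]+J[X,JY],
\end{equation}
and $\CC(\g)$ will denote the set of all such $J$. If $\g$ has rational
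structure constants then $G$ contains a lattice $\Gamma$ \cite{Ma}, and each $J$
makes $\Gamma\backslash G$ a compact complex manifold. It is now known that the
Dolbeault cohomology of this manifold can be read off from $(\g,J)$, and that its
small deformations all come from $\CC(\g)$ \cite{HST}. We are concerned with the
prior question of whether $\CC(\g)$ is empty.

Salamon \cite{Sa} answered this question in dimension 6, where 18 of the 34
nilpotent Lie algebras (NLAs) admit a complex structure. In dimension 8 there are
answers for algebras with 1-dimensional centre \cite{LUV} and for 2-step algebras
\cite{BMT}. In arbitrary dimension only special classes are understood. For
example, a filiform algebra never admits a complex structure \cite{GR}, whereas an
even-dimensional 2-step algebra with 2-dimensional centre always does \cite{BMT}.
As Barberis, Moroianu and Tolcachier point out in the last paper, no general
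criterion is known.

We determine exactly how hard the general question is. Theorem~5.2 asserts that it
is complete for the class $\ER$. In other words, any system of polynomial equations
with integer coefficients can be converted in polynomial time into an NLA that
admits a complex structure if and only if the system has a real solution, and vice
versa. The algebra can be taken to be 2-step with 6-dimensional centre. In
particular the problem is NP-hard, so no criterion for it can be tested in
polynomial time unless P $=$ NP.

This result has a counterpart that does not refer to computation. It follows from
\cite[Theorem~3.1]{Sa} that the algebra with structure equations
\[ de^1=de^2=0,\quad de^3=e^{12},\quad de^4=e^{13},\quad de^5=e^{23},\quad
de^6=e^{14}+t\,e^{25} \]
admits a complex structure precisely when $t>0$. For any polynomial family of Lie
algebras the corresponding set of parameters is semialgebraic, by the
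Tarski--Seidenberg theorem. Theorem~4.2 shows that this is the only restriction:
every semialgebraic subset of $\R^k$ arises from a family of 2-step algebras whose
structure constants are affine functions on $\R^k$.

There are two difficulties. First, to prove non-existence one has to control all
complex structures on $\g$, including those that might not preserve the centre.
This is done in \S1 by means of one fixed algebra of dimension 20. We then show in
\S2 and \S3 that, up to a bundle with contractible fibres and the sign of $J$, the
whole of $\CC(\g)$ can be any complement of a real algebraic hypersurface in a
complex projective variety (Theorem~3.1). Singular deformation spaces of
nilmanifolds were studied in \cite{Sa,Ro}, and \cite{We} contains recent work on
the global moduli problem.

The second difficulty is that $\CC(\g)$ is a complex space. Its equations are
holomorphic, and complex conjugation enters only through a single inequation, so
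one cannot simply impose real equations or inequalities. In \S4 we choose this
inequation so that it holds only at real points, and in \S5 we show that the
isolated points so obtained suffice.

The model for our results is Mn\"ev's universality theorem \cite{Mn}, which is used
in \S5; see also \cite{Va}. The methods of \S2 and \S3 owe something to the
wildness of triples of 2-forms \cite{BLS} and to Reineke's realization of
projective varieties as quiver Grassmannians \cite{Re}. The inequation in \S4 is
an instance of the classical Bezoutian \cite{BCRS}, and Lemma~5.1 is a version of
the critical point method of real algebraic geometry \cite{BPR}. We make no claim
about complex structures on $\Gamma\backslash G$ that are not invariant.

\subsection*{1. Two-step algebras}

The complexification of a real vector space $V$ is denoted by $V_c$, and the
annihilator of a subspace $P$ by $P^o$. We call a complex subspace $P\subseteq V_c$
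{\sl transverse} if $V_c=P\op\ol P$. Equivalently, $P$ has half the dimension of
$V_c$ and contains no non-zero real vector. If $U$ is a subspace of $V$, and both
$P\cap U_c$ and the image of $P$ in $(V/U)_c$ are transverse, then so is $P$.

Assigning to $J$ its $(-i)$-eigenspace identifies $\CC(\g)$ with the set of
transverse subalgebras $\h$ of $\g_c$. Changing the sign of $J$ replaces $\h$ by
$\ol\h$. Thus $\CC(\g)$ is a locally closed analytic subset of a Grassmannian, and
we give all such sets their reduced complex structure.

Throughout, $W$ is $\C^3$ regarded as a real vector space. Its three coordinates
extend to complex-linear functions on $W_c$. Let $W''$ be their common kernel and
$W'$ its conjugate, so that $W_c=W'\op W''$. A triple $\beta=(\w_1,\w_2,\w_3)$ of
complex-valued 2-forms on a real vector space $V$ is a mapping $\E^2V\to W$. It
defines a Lie algebra
\[ \g=V\op W,\qquad [u,v]=\beta(u,v)\quad\hbox{for }u,v\in V, \]
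in which $W$ is central. We extend $\beta$ and the $\w_j$ to be complex bilinear on
$V_c$, with values in $W_c$ and $\C$ respectively. Then $\beta(P,P)\subseteq W''$
if and only if all three $\w_j$ vanish on $P$.

\begin{pro}{Lemma 1.1} Given $\h\in\CC(\g)$, let $P$ be the projection of $\h$ to
$V_c$, and let $Q=\h\cap W_c$. Then
\[ \beta(P,P)\subseteq Q,\qquad P+\ol P=V_c,\qquad Q\cap\ol Q=0,\qquad
\dim P+\dim Q=\tfrac12\dim V+3. \]
Conversely, if $P$ is transverse and $\beta(P,P)\subseteq W''$, then the complex
structures giving rise to $(P,W'')$ are parametrized by $\Hom(P,W')$.
\end{pro}

\pr The first statement follows from $[\h,\h]\subseteq\h$ and
$\g_c=\h\op\ol\h$. The subspaces giving rise to $(P,W'')$ are those of the form
$\{v+\psi v:v\in P\}\op W''$ with $\psi\in\Hom(P,W')$. Each is a subalgebra, and is
transverse because $P$ and $W''$ are.\eop

The inclusion $\beta(P,P)\subseteq Q$ is the Riemann bilinear relation for
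principal torus bundles over tori studied in \cite{CF}. We shall need one algebra
for which it has only two solutions. Let $V_0$ be $\C^7$ regarded as a real vector
space, and write $(V_0)_c=V'\op V''$ as for $W$. The rational points of $V_0$ and
$W$ are those with coordinates in $\Q(i)$.

\begin{pro}{Lemma 1.2} There is a rational mapping
$\beta_0=(\w_1,\w_2,\w_3)\colon\E^2V_0\to W$ with the following properties.
\par\noindent{\rm(i)} The pairs of subspaces $P\subset(V_0)_c$, $Q\subset W_c$ with
$\dim P=7$, $\dim Q=3$ and $\beta_0(P,P)\subseteq Q$ are precisely $(V',W')$ and
$(V'',W'')$.
\par\noindent{\rm(ii)} The form $\w_1$ is non-degenerate on $(V_0)_c$, and the
eigenvalues of $\w_1^{-1}\w_2$ have modulus less than $1$.
\end{pro}

\pr Let $\LL$ be the space of complex-linear mappings
$\beta\colon\E^2(V_0)_c\to W_c$ for which $\beta(V',V')\subseteq W'$ and
$\beta(V'',V'')\subseteq W''$. It is defined over $\Q(i)$ and is stable under
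conjugation. It is therefore spanned by its rational elements, and these are
Zariski dense in it. We claim that (i) holds outside a proper subvariety of $\LL$.

Fix $P,Q$ of dimensions $7,3$, and set
\[ a=\dim(P\cap V'),\qquad a'=\dim(Q^o\cap(W')^o), \]
\[ b=\dim(P\cap V''),\qquad b'=\dim(Q^o\cap(W'')^o). \]
The annihilator of $\LL$ in $\E^2(V_0)_c\otimes W_c^*$ is
\[ R=\big(\E^2V'\otimes(W')^o\big)\op\big(\E^2V''\otimes(W'')^o\big). \]
The condition $\beta(P,P)\subseteq Q$ says that $\beta$ is annihilated by the
63-dimensional space $R_1=\E^2P\otimes Q^o$. Suppose that an element
$\zeta'+\zeta''$ of $R$, decomposed as above, lies in $R_1$. Projecting the second
factor to $(W')^o$ along $(W'')^o$ shows that $\zeta'\in\E^2P\otimes(W')^o$.
Projecting the first factor to $\E^2V'$ shows that $\zeta'\in\E^2V'\otimes Q^o$.
Hence
\[ \zeta'\in\E^2(P\cap V')\otimes(Q^o\cap(W')^o), \]
and similarly for $\zeta''$. So our condition defines a subspace of $\LL$ of
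codimension at least
\begin{equation}\label{codim}
63-a'\binom a2-b'\binom b2.
\end{equation}
On the other hand, choosing first $P\cap V'$ and $P\cap V''$, we see that the
subspaces $P$ with given $a,b$ form a family of dimension at most
\[ a(7-a)+b(7-b)+7(7-a-b)=49-a^2-b^2. \]

If $Q$ is neither $W'$ nor $W''$ then $a',b'\le2$, and \eqref{codim} is at least
$63-a^2-b^2$. Since $Q$ depends on 9 parameters, the pairs $(P,Q)$ depend on at
most $58-a^2-b^2$. If $Q=W''$ and $P\ne V''$, then $a'=0$, $b'=3$ and $b<7$. In
this case \eqref{codim} equals $\frac32(7-b)(6+b)$, which exceeds $49-b^2$. The
case $Q=W'$ is symmetrical. Thus the variety of triples $(\beta,P,Q)$ violating (i)
has smaller dimension than $\LL$, and the claim follows.

As $\beta$ varies in $\LL$, its component $\w_1$ ranges over all 2-forms vanishing
on $V''$, so it is generically non-degenerate. We may therefore choose a rational
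$\beta_0$ satisfying (i) with $\w_1$ non-degenerate. Multiplying $\w_2$ by a small
positive rational number preserves (i) and achieves (ii).\eop

We fix $\beta_0$ once and for all. Observe that $\beta_0(V'',V'')=W''$, since
otherwise $Q$ could be varied in (i). Likewise $\beta_0(V',V')=W'$.

Let $A_1,\ldots,A_s$ be real vector spaces, and let $\tau$ be any complex-valued
2-form on $B=A_1\op\cdots\op A_s$. Each space $U_\al=A_\al\op A_\al^*$ carries the
real symplectic form
\[ \sigma_\al\big((x,\eta),(x',\eta')\big)=\eta'(x)-\eta(x'). \]
Set
\begin{equation}\label{beta}
\begin{array}{l}
V=V_0\op B\op B^*=V_0\op U_1\op\cdots\op U_s,\\[6pt]
\displaystyle\beta=\beta_0+\Big(\sum_{\al=1}^s\sigma_\al,\
\sum_{\al=1}^s\al\,\sigma_\al,\ \tau\Big),
\end{array}
\end{equation}
where each form is pulled back to $V$ by the obvious projection. From now on
$\w_1,\w_2,\w_3$ denote the components of this $\beta$. Since $\w_1$ is
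non-degenerate and $\beta_0$ is surjective, $W$ is both the centre and the derived
algebra of $\g=V\op W$.

\begin{pro}{Proposition 1.3} Let $\g$ be defined by \eqref{beta}. For every complex
structure on $\g$, the subspace $Q$ of Lemma~1.1 equals $W'$ or $W''$. In the
second case
\begin{equation}\label{split}
P=V''\op P_1\op\cdots\op P_s,
\end{equation}
where $P_\al$ is a transverse Lagrangian subspace of $(U_\al)_c$.
\end{pro}

\pr Suppose that $Q$ is neither $W'$ nor $W''$. Then it lies in a transverse
subspace $\tilde Q$ of $W_c$ different from both. Indeed, $Q$ is itself transverse
if $\dim Q=3$, and it has infinitely many transverse extensions if $\dim Q<3$.

The real vectors $w_\al=(1,\al,0)\in W$ do not lie in $\tilde Q$, so there exists
$\xi\in\tilde Q^o$ with $\xi(w_\al)\ne0$ for all $\al$. If $\eta\in B_c^*$, and
$v\in V_c$ has component $x$ in $B_c$, then
\[ \xi(\beta(v,\eta))=\sum_\al\xi(w_\al)\,\eta_\al(x_\al). \]
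This is a perfect pairing between $B_c$ and $B_c^*$. Let $N$ be the projection of
$P$ to $B_c$, and let $K=P\cap B_c^*$. The pairing vanishes on $N\times K$, so
$\dim N+\dim K\le\dim B$.

Let $P_0$ be the projection of $P\cap(V_0\op B^*)_c$ to $(V_0)_c$. By Lemma~1.1,
$\dim P\ge7+\dim B$, whence
\[ \dim P_0=\dim P-\dim N-\dim K\ge7. \]
On $V_0\op B^*$, the mapping $\beta$ coincides with $\beta_0$. Therefore
$\beta_0(P_0,P_0)\subseteq\tilde Q$, contradicting Lemma~1.2(i).

Now let $Q=W''$. By Lemma~1.1, $P$ is transverse and the $\w_j$ vanish on it. In
particular it is Lagrangian for $\w_1$. Define $T$ by $\w_2(u,v)=\w_1(Tu,v)$. Then
$TP$ is $\w_1$-orthogonal to $P$, and so $TP\subseteq P$. Now $T$ acts on
$(U_\al)_c$ as multiplication by $\al$, and preserves $(V_0)_c$ with eigenvalues of
modulus less than 1. It follows that $P$ is the direct sum of its intersections
with these subspaces. Each intersection is isotropic for $\w_1$, and hence
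Lagrangian by counting dimensions. Each is transverse because the summands are
real. The one in $(V_0)_c$ equals $V''$ by Lemma~1.2(i).\eop

Let $\CC^+(\g)$ be the set of complex structures with $Q=W''$. The proposition shows
that $\CC(\g)$ is the disjoint union of the two closed subsets $\CC^+(\g)$ and
$-\CC^+(\g)$.

\subsection*{2. Bilinear conditions}

It remains to choose $\tau$, which we do in two stages. The first shows that a
single 2-form can impose any number of bilinear conditions.

Given a real vector space $A$ and complex bilinear forms $b_1,\ldots,b_r$ on $A_c$,
not necessarily symmetric or skew, let $\NN$ be the set of transverse subspaces
$N\subset A_c$ on which every $b_j$ vanishes. Take
\[ s=r+2,\qquad A_1=A^*,\qquad A_2=\cdots=A_s=A. \]
Define $\tau$ to be the natural pairing on $A_1\times A_\al$ for $\al\ge2$, to be
$b_j$ on $A_2\times A_{j+2}$ for $1\le j\le r$, and to be zero on all other
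products $A_\al\times A_{\al'}$ with $\al\le\al'$.

\begin{pro}{Proposition 2.1} For the resulting algebra $\g$, the space $\CC^+(\g)$
is a holomorphic fibre bundle over $\NN$ whose fibre is $\C^p$ for some $p$.
\end{pro}

\pr Given an element of $\CC^+(\g)$, decompose $P$ as in \eqref{split}, and let
$N_\al$ be the projection of $P_\al$ to $(A_\al)_c$. Since $P_\al$ is transverse,
$N_\al+\ol{N_\al}=(A_\al)_c$, and so $\dim N_\al\ge\frac12\dim A$. The vanishing of
$\w_3$ on $P$ means that $\tau$ vanishes on $N_1\op\cdots\op N_s$. In particular
$N_1$ annihilates $N_\al$ for $\al\ge2$. All the dimensions are therefore equal to
$\frac12\dim A$, and there is a transverse subspace $N$ such that
\begin{equation}\label{N}
N_1=N^o,\qquad N_2=\cdots=N_s=N.
\end{equation}
The other components of $\tau$ give $b_j(N,N)=0$, so $N\in\NN$.

Conversely, let $N\in\NN$ and define the $N_\al$ by \eqref{N}. They are all
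transverse. The Lagrangian subspaces of $(U_\al)_c$ that project onto $N_\al$ are
\[ P_\al=\{(x,\eta):x\in N_\al,\ \eta|_{N_\al}=\kappa_\al(x,\cdot)\}, \]
where $\kappa_\al$ is an arbitrary symmetric bilinear form on $N_\al$. Each is
transverse, since it meets $(A_\al^*)_c$ in $N_\al^o$. All three $\w_j$ vanish on
the sum \eqref{split}. By Lemma~1.1, the fibre over $N$ consists of arbitrary
choices of the $\kappa_\al$ and of an element of $\Hom(P,W')$.

The linear operations involved have constant rank. Hence the projection to $\NN$ is
holomorphic, and local holomorphic frames for the $N_\al$ and the $(A_\al)_c/N_\al$
trivialize it.\eop

In the second stage, we choose the $b_j$ to cut out a projective variety, and the
real structure of $A_c$ to produce a prescribed inequation. Let $E=\C^e$, with its
standard basis $\{v_l\}$ and its Hermitian product $\langle\,,\rangle$, linear in
the first argument. We identify a Hermitian form $h$ on $E$ with the operator for
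which $h(x,y)=\langle hx,y\rangle$.

\begin{pro}{Proposition 2.2} Let $q_1,q_2,\ldots$ be finitely many symmetric bilinear
forms on $E$, and suppose that the intersection $Z\subseteq\PP(E)$ of the
corresponding quadrics contains no line. Let $(h_{\mu\nu})$ be a $k\times k$ matrix
of Hermitian forms on $E$, with $k\ge1$ and $\tr h_{\mu\nu}=\delta_{\mu\nu}$. Then
$A$ and the $b_j$ can be chosen so that $\NN$ is isomorphic to
\[ \{[x]\in Z:\det\big(h_{\mu\nu}(x,x)\big)\ne0\}. \]
\end{pro}

\pr Set $\rho=ke$. On the space $M=(E\op E^*)^\rho$, with typical elements
$(x_a,\xi_a)_{1\le a\le\rho}$ and $(y_a,\eta_a)_{1\le a\le\rho}$, consider the
bilinear forms
\begin{equation}\label{forms}
\eta_{a'}(x_a)\quad(1\le a,a'\le\rho),\qquad\quad q_j(x_1,y_1).
\end{equation}
Suppose that they vanish on a subspace $L$ of dimension $\rho e$. Let $F\subseteq E$
be the span of all the components $x_a$ of all the elements of $L$. The first set of
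forms shows that $L$ lies in
\[ L_F=(F\op F^o)^\rho, \]
and equality holds for reasons of dimension. The $q_j$ then vanish on $F$, so either
$F=0$ or $F$ is a point of $Z$. Conversely, the forms \eqref{forms} vanish on $L_F$
for each such $F$.

Let $A$ be $E^\rho$ regarded as a real vector space, and define a real-linear
mapping $\iota\colon A\to M$ by $\iota(y)=(y_a,\langle\cdot,y_a\rangle)_a$. Then
\[ \iota(y)+i\,\iota(y')=
\big(y_a+iy'_a,\ \langle\cdot,y_a-iy_a'\rangle\big)_a. \]
This shows that $\iota$ extends to an isomorphism $A_c\to M$. It also shows that
\begin{equation}\label{JF}
\iota(y)+i\,\iota(y')\in L_F\iff y'=J_Fy,
\end{equation}
where $J_F$ acts on each factor of $E^\rho$ as $i(1-2\Pi_F)$, and $\Pi_F$ is the
orthogonal projection to $F$. Note that $J_F^2=-1$.

Now label the $\rho$ factors by pairs $(\nu,l)$ with $1\le\nu\le k$ and
$1\le l\le e$. Let $u_\nu\in A$ have entry $v_l$ in position $(\nu,l)$ for each $l$,
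and zeros elsewhere. Define real linear functions $\phi_\mu$ on $A$, and an
endomorphism $\Theta$ of $A$, by
\[ \phi_\mu(y)=-\Im\sum_{\nu,l}h_{\mu\nu}(y_{\nu l},v_l),\qquad
\Theta y=\sum_\mu\phi_\mu(y)\,u_\mu. \]
We have $\phi_\mu(u_\nu)=-\Im\tr h_{\mu\nu}=0$, so that $\Theta^2=0$. Moreover,
\begin{equation}\label{phi}
\phi_\mu(J_Fu_\nu)=-\delta_{\mu\nu}+2\tr(h_{\mu\nu}\Pi_F).
\end{equation}
Set $\gamma(y)=\iota(y)+i\,\iota(\Theta y)$. Since $\Theta$ is nilpotent, $\gamma$
also extends to an isomorphism $A_c\to M$. We take the $b_j$ to be the pullbacks by
$\gamma$ of the forms \eqref{forms}.

By \eqref{JF}, a real vector $y$ lies in $\gamma^{-1}(L_F)$ if and only if
$\Theta y=J_Fy$, or equivalently $(1+J_F\Theta)y=0$. Thus $\gamma^{-1}(L_F)$ is
transverse if and only if the number
\[ \det(1+J_F\Theta)=\det\big(\delta_{\mu\nu}+\phi_\mu(J_Fu_\nu)\big)
=2^k\det\big(\tr(h_{\mu\nu}\Pi_F)\big) \]
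is non-zero; the last equality comes from \eqref{phi}. This excludes $F=0$. If
$F=\C x$, then $\tr(h_{\mu\nu}\Pi_F)=h_{\mu\nu}(x,x)/|x|^2$. Finally,
$F\mapsto\gamma^{-1}(L_F)$ is a holomorphic embedding of $\PP(E)$ in a
Grassmannian, and the result follows.\eop

\subsection*{3. Moduli of complex structures}

Let $Z$ be an algebraic subset of $\C\PP^n$. Let $H$ be a square matrix whose
entries are real-valued polynomials of bidegree $(d,d)$ in the homogeneous
coordinates $x$ and their conjugates. Set
\begin{equation}\label{S}
S=\{[x]\in Z:\det H(x)\ne0\}.
\end{equation}
The space $\CC(\g)$ always has this form. One takes $Z$ to be the variety of
half-dimensional subalgebras of $\g_c$ in its Pl\"ucker embedding, and $H$ to be the
$1\times1$ matrix given by a suitable constant multiple of $x\wedge\ol x$. We can
now prove a converse.

\begin{pro}{Theorem 3.1} For every set $S$ of the form \eqref{S}, there is a 2-step
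NLA $\g$ with 6-dimensional centre such that
\[ \CC(\g)=\CC^+(\g)\sqcup-\CC^+(\g), \]
and $\CC^+(\g)$ is a holomorphic fibre bundle over $S$ with fibre $\C^p$ for some
$p$. In particular, $\g$ admits a complex structure if and only if $S$ is non-empty.
\end{pro}

\pr Multiplying $H$ by a power of $|x|^2$, and the equations of $Z$ by monomials, we
may suppose that $d\ge2$ and that all these equations have degree $d$. Apply the
Veronese embedding of degree $d$. Its image is an intersection of quadrics and
contains no line. The equations of $Z$ become linear forms, and we replace each of
these by its products with all the new coordinates. The entries of $H$ become
Hermitian forms $h_{\mu\nu}$.

Adjoin one more coordinate $x_*$, together with the quadric $x_*^2=0$. Adding real
multiples of $|x_*|^2$ to the $h_{\mu\nu}$ does not alter their values on $Z$, and
allows us to arrange that $\tr h_{\mu\nu}=\delta_{\mu\nu}$. Now apply
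Propositions~2.2 and~2.1.\eop

For example, if $H$ is the $1\times1$ matrix $\sum|f_j|^2$ then $S$ is the
complement in $Z$ of the common zeros of the $f_j$. Every quasi-projective variety
therefore occurs.

We record three features of the construction.

\smallskip\noindent(a) Suppose that $H$ and the equations of $Z$ have coefficients
in $\Q(i)$. Then $\g$ has rational structure constants. If $\h\in\CC^+(\g)$ is
defined over a field containing $\Q(i)$, then so are $P$, $N$ and $F$, and hence so
is the image of $\h$ in $S$.

\smallskip\noindent(b) Suppose in addition that $d=2$ and that the equations of $Z$
are quadratic. Then the structure constants can be computed in polynomial time.
Indeed, $e=\binom{n+2}2+1$, the space $A$ has dimension $2ke^2$, the number $s$ is
polynomially bounded, and $\dim\g=20+2s\dim A$. The $b_j$ are obtained from the
data by a bounded number of matrix operations, and $\beta_0$ is the same for every
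input.

\smallskip\noindent(c) The mapping $\gamma$ depends only on $H$, and the $q_j$ enter
\eqref{forms} linearly. So if $H$ and the number and degrees of the equations of $Z$
are fixed, the structure constants are affine functions of the real and imaginary
parts of the coefficients of these equations.

\subsection*{4. Families of algebras}

By a {\sl system} we mean a pair of polynomial mappings $f\colon\R^n\to\R^n$ and
$g\colon\R^n\to\R^r$, with $n\ge1$ and $r\ge0$. A {\sl regular solution} is a point
$z\in\R^n$ such that
\[ f(z)=0,\qquad g(z)=0,\qquad\det f'(z)\ne0, \]
where $f'$ is the Jacobian matrix. The system is {\sl quadratic} if $f$ and $g$ have
degree at most 2.

One may introduce a new unknown $v$, adjoin the component $v-z_az_b$ to $f$, and
replace any occurrences of $z_az_b$ in the other components of $f$ and $g$ by $v$.
By the chain rule, this does not change the Jacobian determinant at a solution.
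Repeating the operation converts any system into a quadratic one with the same
regular solutions.

The next result shows how a holomorphic problem can detect real points.

\begin{pro}{Proposition 4.1} To each quadratic system one can associate a 2-step NLA
$\g$ with 6-dimensional centre, such that $\CC(\g)$ consists of two copies of $\C^p$
for each regular solution. The structure constants are affine functions of the
constant terms of $f$ and $g$. If the system has rational coefficients, then they
are rational and can be computed in polynomial time.
\end{pro}

\pr Use homogeneous coordinates $x=(x_0,\ldots,x_n)$, with $z_a=x_a/x_0$. Let
$Z\subseteq\C\PP^n$ be defined by the components of $f$ and $g$, homogenized to
degree 2. Let $\ell_{\mu\nu}$ be the linear form in $x$ obtained by homogenizing
$\partial f_\mu/\partial z_\nu$, and set
\[ H_{\mu\nu}(x)=|x|^2\,\Re\big(\ol x_0\,\ell_{\mu\nu}(x)\big). \]
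This matrix has bidegree $(2,2)$, and vanishes where $x_0=0$. At a point $x=(1,z)$
with $z\in\C^n$, it is a positive multiple of $f'(\Re z)$.

Since $f$ has real coefficients and degree at most 2,
\begin{equation}\label{bez}
\Im f(z)=f'(\Re z)\,\Im z.
\end{equation}
If $f(z)=0$ and $\det f'(\Re z)\ne0$, then \eqref{bez} forces $z$ to be real. Hence
the set \eqref{S} consists exactly of the regular solutions, and is finite. Apply
Theorem~3.1. The remaining assertions follow from (a), (b) and (c), since $H$ does
not involve the constant terms.\eop

\begin{pro}{Theorem 4.2} Let $\Sigma$ be any semialgebraic subset of $\R^k$. There is
a family $\{\g_t:t\in\R^k\}$ of 2-step NLAs with 6-dimensional centre, whose
structure constants are affine functions of $t$, such that
\[ \g_t\hbox{ admits a complex structure}\iff t\in\Sigma. \]
If $\Sigma$ is defined by polynomials with rational coefficients, then these affine
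functions can be taken to have integer coefficients.
\end{pro}

\pr There are polynomials $p_1,\ldots,p_m$ and a set $I\subseteq\{-1,0,1\}^m$ such
that $t\in\Sigma$ if and only if the vector of signs of the $p_j(t)$ belongs to $I$.
Consider the system in unknowns $z\in\R^k$ and $\epsilon,y\in\R^m$ with components
\[ \begin{array}{llll}
f:\quad & z_a-t_a,\quad & \epsilon_j^3-\epsilon_j,\quad &
y_j^2-\epsilon_jp_j(z)+\epsilon_j^2-1,\\[6pt]
g: & (1-\epsilon_j^2)\,p_j(z),\quad &
\prod_{\delta\in I}|\epsilon-\delta|^2. &
\end{array} \]
The matrix $f'$ is triangular, with diagonal entries $1$, $3\epsilon_j^2-1$ and
$2y_j$. So a real solution is regular if and only if all the $y_j$ are non-zero.

At a regular solution, $z=t$ and $\epsilon_j\in\{-1,0,1\}$. If $\epsilon_j=\pm1$
then $\epsilon_jp_j(t)=y_j^2>0$, and if $\epsilon_j=0$ then $p_j(t)=0$. Thus
$\epsilon$ is the vector of signs of the $p_j(t)$, and the last equation says that
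it lies in $I$. Conversely, if $t\in\Sigma$ then this choice of $\epsilon$ extends
to a regular solution.

The parameter $t$ occurs only in the constant terms, and this remains true when the
system is made quadratic. Now apply Proposition~4.1. In the rational case,
denominators are cleared by rescaling the basis of $W$.\eop

The construction is effective. We may take $\Sigma$ to be the zero set of an integer
polynomial, and there is no algorithm for deciding whether such a set contains an
integer point \cite{My}. This gives

\begin{pro}{Corollary 4.3} There is no algorithm that decides, given a family of
2-step NLAs $\g_t$ whose structure constants are integral affine functions of
$t\in\Z^k$, whether some member of the family admits a complex structure.
\end{pro}

\noindent{\sl Example.}\quad Let $\vartheta$ be a real algebraic number with minimal
polynomial $\chi$. Choose rational numbers $a<\vartheta<b$ so that $[a,b]$ contains
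no other root of $\chi$. The regular solutions of
\[ \chi(z)=0,\qquad y^2=(z-a)(b-z) \]
are the two with $z=\vartheta$. We obtain a rational NLA that admits complex
structures. Let $J$ be any one of them, and let $K\subset\R$ be the field generated
by its matrix entries in a rational basis. Applying (a) to $\pm J$ gives
$\vartheta\in K(i)\cap\R=K$. So no proper subfield of the real algebraic numbers
suffices to define a complex structure on every nilmanifold that has an invariant
one.

\subsection*{5. Complexity of complex and symplectic structures}

A decision problem belongs to $\ER$ if it can be reduced in polynomial time to the
question of whether a finite set of polynomial equations with integer coefficients
has a real solution. It is {\sl $\ER$-complete} if, in addition, every problem in
$\ER$ can be reduced to it. All reductions here are deterministic and many-one. It
is known that $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$ \cite{Sh,Ca}.

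We use the following consequence of Mn\"ev's theorem \cite{Mn,Sh}. Given polynomials
$p_1,\ldots,p_m$ of degree at most 2 in $n$ variables with integer coefficients, it
is $\ER$-complete to decide whether the open set
\begin{equation}\label{U}
U=\{x\in\R^n:p_1(x)>0,\ldots,p_m(x)>0\}
\end{equation}
is non-empty. Indeed, it is already $\ER$-complete to decide whether there is a
configuration of points in the plane with prescribed non-zero orientations for all
triples, and this is a problem of the form \eqref{U}. An exposition can be found in
\cite{Mt}.

Proposition~4.1 detects only isolated solutions, so we need to select finitely many
points of $U$.

\begin{pro}{Lemma 5.1} From $p_1,\ldots,p_m$ one can compute in polynomial time a
quadratic system with integer coefficients that has a regular solution if and only
if $U$ is non-empty.
\end{pro}

\pr Set $d=n!\cdot4mn\,(2m+1)^{n-1}$, and let $L$ be the least integer with $2^L>d$.
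Note that $L$ is polynomially bounded. The unknowns are $x_a$, $c_{al}$, $w_j$,
$u_j$ and $y_j$, for $1\le a\le n$, $0\le l<L$ and $1\le j\le m$. There is no $g$,
and the equations $f=0$ are
\begin{equation}\label{sys}
\begin{array}{c}
c_{al}^2=c_{al},\qquad w_j=p_j(x),\qquad u_jw_j=1,\qquad y_j^2=w_j,\\[6pt]
\displaystyle x_a-\sum_ju_j\frac{\partial p_j}{\partial x_a}(x)=\sum_l2^lc_{al}.
\end{array}
\end{equation}
At any real solution, $p_j(x)=y_j^2\ne0$, and so $x\in U$.

Suppose conversely that $U$ is non-empty. Define $\Psi\colon U\to\R^n$ by
\[ \Psi(x)=x-\sum_j\frac{\nabla p_j(x)}{p_j(x)}. \]
For each $v\in\R^n$, the function $\frac12|x|^2-v\cdot x-\sum_j\log p_j(x)$ tends to
$+\infty$ at the boundary of $U$ and at infinity. It therefore has a minimum, at
which $\Psi(x)=v$. Thus $\Psi$ is surjective.

We claim that $\Psi$ has a regular value with integer coordinates in $[0,2^L)$. Let
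$P=p_1\cdots p_m$. Then $\Delta=P^{2n}\det\Psi'$ is a polynomial of degree at most
$4mn$, and it is non-zero by Sard's theorem. If $R$ is a polynomial on $\R^n$ of
degree at most $d$, then $P^d\cdot(R\circ\Psi)$ is a polynomial of degree at most
$(2m+1)d$. After a linear change of coordinates, $\Delta$ is a constant multiple of
a polynomial that is monic in $x_n$ of degree $\deg\Delta$. Division then shows that
the polynomials of degree at most $(2m+1)d$ span, modulo $\Delta$, a space of
dimension at most
\[ 4mn\big((2m+1)d+1\big)^{n-1}\le\frac{d\,(d+1)^{n-1}}{n!}<\binom{d+n}n. \]
The right-hand side is the dimension of the space of polynomials $R$. Hence there
exists $R\ne0$ for which $\Delta$ divides $P^d\cdot(R\circ\Psi)$, and this $R$
vanishes at every critical value of $\Psi$. Since $2^L>d$, it does not vanish on the
whole of $\{0,\ldots,2^L-1\}^n$. This proves the claim.

Let $v$ be such a regular value, and choose $x\in\Psi^{-1}(v)$. Take the $c_{al}$ to
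be the binary digits of $v_a$, and set $w_j=p_j(x)$, $u_j=1/w_j$ and
$y_j=\sqrt{w_j}$. This is a real solution of \eqref{sys}. The Jacobian of the first
line of \eqref{sys} with respect to $c,w,u,y$ is triangular, with non-zero diagonal
entries $2c_{al}-1$, $1$, $w_j$ and $2y_j$. Near our solution these unknowns can
therefore be eliminated, and the second line becomes $\Psi(x)=v$. As
$\det\Psi'(x)\ne0$, the solution is regular.\eop

\begin{pro}{Theorem 5.2} The problem of deciding whether an NLA, given by rational
structure constants, admits a complex structure is $\ER$-complete. It remains
$\ER$-complete for 2-step algebras with 6-dimensional centre.
\end{pro}

\pr The conditions \eqref{Nij} amount to polynomially many quadratic equations in
the entries of $J$, so the problem belongs to $\ER$. Given \eqref{U}, apply
Lemma~5.1 and then Proposition~4.1. This produces in polynomial time a rational
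2-step algebra with 6-dimensional centre, which admits a complex structure if and
only if $U$ is non-empty.\eop

It follows that the existence of a complex structure cannot be tested in polynomial
time unless $\mathrm P=\mathrm{NP}=\ER$. Nor can it always be established by a
certificate of polynomial size that is verifiable in polynomial time, unless
$\mathrm{NP}=\ER$.

The symplectic case, which was treated alongside the complex one in \cite{Sa}, is
quite different. A Lie algebra of dimension $2n$ admits a symplectic form if and
only if the Pfaffian does not vanish identically on its space of closed 2-forms.
That space is found by linear algebra, and the Pfaffian has degree $n$, so it can be
tested by evaluation at a random integer point \cite{Sc}. The symplectic problem is
therefore soluble in randomized polynomial time, and its answer depends only on
$\g_c$.

For 2-step algebras, the existence problem for complex structures is trivial when
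the centre has dimension 2 \cite{BMT}, and is $\ER$-complete when it has dimension
6. We have not determined its complexity for centres of dimension 3, 4 and 5.

\begin{thebibliography}{99}\small

\bibitem{BMT} M.\,L.~Barberis, A.~Moroianu, A.~Tolcachier: (Non-)existence of complex
structures on 2-step nilpotent Lie algebras, arXiv:2611.24450.

\bibitem{BPR} S.~Basu, R.~Pollack, M.-F.~Roy: {\sl Algorithms in Real Algebraic
Geometry}, 2nd ed., Springer, 2006.

\bibitem{BCRS} E.~Becker, J.\,P.~Cardinal, M.-F.~Roy, Z.~Szafraniec: Multivariate
Bezoutians, Kronecker symbol and Eisenbud--Levine formula, Progr.\ Math.\ 143 (1996),
79--104.

\bibitem{BLS} G.~Belitskii, R.~Lipyanski, V.\,V.~Sergeichuk: Problems of classifying
associative or Lie algebras and triples of symmetric or skew-symmetric matrices are
wild, Linear Algebra Appl.\ 407 (2005), 249--262.

\bibitem{Ca} J.~Canny: Some algebraic and geometric computations in PSPACE, Proc.\
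20th ACM Symposium on Theory of Computing (1988), 460--467.

\bibitem{CF} F.~Catanese, P.~Frediani: Deformation in the large of some complex
manifolds, II, Contemp.\ Math.\ 400 (2006), 21--41.

\bibitem{GR} M.~Goze, E.~Remm: Non existence of complex structures on filiform Lie
algebras, Comm.\ Algebra 30 (2002), 3777--3788.

\bibitem{HST} K.~Hasegawa, L.~Sillari, A.~Tomassini: Invariant forms compute the
Dolbeault cohomology of complex nilmanifolds, arXiv:2607.26786.

\bibitem{LUV} A.~Latorre, L.~Ugarte, R.~Villacampa: Complex structures on nilpotent
Lie algebras with one-dimensional center, J.~Algebra 614 (2023), 271--306.

\bibitem{Ma} A.\,I.~Malcev: On a class of homogeneous spaces, Amer.\ Math.\ Soc.\
Transl.\ 39 (1951).

\bibitem{My} Yu.\,V.~Matiyasevich: {\sl Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{Mt} J.~Matou\v sek: Intersection graphs of segments and $\ER$,
arXiv:1406.2636.

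\bibitem{Mn} N.\,E.~Mn\"ev: The universality theorems on the classification problem of
configuration varieties and convex polytopes varieties, Lecture Notes in Math.\ 1346
(1988), 527--543.

\bibitem{Re} M.~Reineke: Every projective variety is a quiver Grassmannian, Algebr.\
Represent.\ Theory 16 (2013), 1313--1314.

\bibitem{Ro} S.~Rollenske: The Kuranishi space of complex parallelisable nilmanifolds,
J.~Eur.\ Math.\ Soc.\ 13 (2011), 513--531.

\bibitem{Sa} S.\,M.~Salamon: Complex structures on nilpotent Lie algebras, J.~Pure
Appl.\ Algebra 157 (2001), 311--333.

\bibitem{Sc} J.\,T.~Schwartz: Fast probabilistic algorithms for verification of
polynomial identities, J.~ACM 27 (1980), 701--717.

\bibitem{Sh} P.\,W.~Shor: Stretchability of pseudolines is NP-hard, DIMACS Ser.\
Discrete Math.\ Theoret.\ Comput.\ Sci.\ 4 (1991), 531--554.

\bibitem{Va} R.~Vakil: Murphy's law in algebraic geometry: badly-behaved deformation
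spaces, Invent.\ Math.\ 164 (2006), 569--590.

\bibitem{We} K.~Wehler: Teichm\"uller and moduli spaces for complex nilmanifolds,
arXiv:2609.31516.

\end{thebibliography}
\end{document}
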